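# Density of states of open quantum systems with chiral or charge-conjugation symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the three Wigner–Dyson classes, opening a chaotic cavity leaves its mean density of states unchanged. In the seven classes with chiral or charge-conjugation symmetry this is no longer true, and the known exact results for open systems refer to the symmetry point $E=0$. We determine the mean density of states, and thus the mean Wigner delay time, in all seven classes and at all energies. The number of channels, their individual transparencies and the topological index are arbitrary. The results are integrals of dimension at most three, which are exact at finite matrix size and have a universal continuum limit. In the chiral classes the same integrals also give the signed density of the scattering poles pinned to the imaginary axis.

## I. Introduction

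### A. Motivation

The density of states $\rho=(2\pi\hbar)^{-1}\operatorname{tr}Q$ of an open system follows from the Wigner–Smith matrix $Q=-i\hbar S^\dagger dS/dE$. In the Wigner–Dyson classes its mean is the inverse level spacing $1/\Delta$ for any contacts, so that work on tunnel barriers concerns the fluctuations (Grabsch *et al.*, 2018; Araujo, 2026; for a review see Fyodorov and Savin, 2026). In the other seven classes the mean itself is a nontrivial function of the energy, the contacts and the topological index $\nu$.

Two limits of this function are understood. For closed systems it is known at all energies (Verbaarschot and Zahed, 1993; Altland and Zirnbauer, 1997; Ivanov, 2002). For open systems it has been studied at $E=0$. Fyodorov and Ossipov (2004) treated one channel in class AIII. Ideal leads were solved by Marciani *et al.* (2014) in the superconducting classes and by Schomerus *et al.* (2015) in the chiral classes. Marciani *et al.* (2016) added barriers in the superconducting classes, with a closed form for identical barriers in class D, and left the chiral classes as an open problem. These results are collected in Sec. IV.C of Schomerus (2016). We are not aware of an exact result that connects the two limits.

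### B. Preview

We obtain the complete function. Section II defines the model. Section III states the results, recovers earlier formulas as special cases, and turns to the pinned poles. Section IV gives an outlook, and the Appendix contains the derivations.

## II. The scattering model

### A. Ensembles and contacts

We use the stroboscopic model (Fyodorov and Sommers, 2000; Schomerus, 2016). The closed system has $M\ge3$ sites, each with two components in classes C, CI, DIII and CII. Over one period $T_0$ it evolves by a matrix $F$ from the circular ensemble of its class.

**Table I.** The ensembles. $F$ has $L$ distinct eigenphases of degeneracy $d$, and all group elements are Haar distributed.

| class | $F$ | $L$ | $d$ |
|---|---|---|---|
| D | $F\in\mathrm O(M)$ with $\det(-F)=(-1)^\nu$ | $M$ | 1 |
| C | $F\in\mathrm{Sp}(2M)$ | $2M$ | 1 |
| DIII | $XUXU^\dagger$, $U$ in one component of $\mathrm O(2M)$ | $M$ | 2 |
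| CI | $XUXU^\dagger$, $U\in\mathrm{Sp}(2M)$ | $2M$ | 1 |
| BDI, AIII, CII | $XUXU^\dagger$, $U\in\mathrm O(M),\mathrm U(M),\mathrm{Sp}(2M)$ | $M$ | 1, 1, 2 |

In classes DIII and CI, $X=\sigma_y\otimes1_M$. In classes D and DIII, $\nu\in\{0,1\}$ counts the zero modes (Kramers pairs in DIII) and labels the component. In the chiral classes, $X=1$ on the $M_1\ge2$ sites of sublattice A, $X=-1$ on the $M_2$ sites of sublattice B, and $\nu=M_2-M_1$. The level spacing is $\Delta=2\pi\hbar/LT_0$ and the Heisenberg time is $T_H=LT_0$.

We couple $N$ sites to channels with reflection amplitudes $r_n\in(-1,1)$ and transparencies $\Gamma_n=1-r_n^2$. In the chiral classes $N_A$ of these lie on A and $N_B$ on B. Setting $r_j=1$ on all other sites and $\mathcal D=\operatorname{diag}(r_j)$, we have

$$
S=-r+\sqrt\Gamma\,P\,(1-zF\mathcal D)^{-1}zF\,P^T\sqrt\Gamma,\qquad z=e^{iET_0/\hbar},\tag{1}
$$

where $P$ selects the coupled sites.

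### B. From delay times to resolvents

If all sites are open, $S$ is similar to $(1-zF\mathcal D)^{-1}(zF-\mathcal D)$. By continuity, $\det S=\pm\det(zF-\mathcal D)/\det(1-zF\mathcal D)$ in general. For $|z|=1$ the numerator is $\det(zF)$ times the conjugate of the denominator. Differentiating the phase and counting Kramers pairs once gives

$$
\overline{\rho(E)}\,\Delta=\operatorname{Re}g,\qquad
g(z)=\frac1{dL}\,\overline{\operatorname{tr}\frac{1+zF\mathcal D}{1-zF\mathcal D}} .\tag{2}
$$

We compute $g$ for $|z|<1$, where $\operatorname{Re}g>0$. Real energies are boundary values, which include delta peaks from any states that remain bound.

## III. Dynamics and decay

### A. Charge-conjugation symmetry

In the four superconducting classes, the energy and the contacts enter only through

$$
w(\tau)=\prod_{j=1}^M\big[1+\tau(1-z^2r_j^2)\big],\qquad \eta=(-1)^\nu\prod_{j=1}^M zr_j .\tag{3}
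$$

The exact results are

$$
g_{\rm D}=\frac{M-2}{M}\Big[1+(1-\eta)\int_0^\infty\frac{d\tau}{\sqrt{w(\tau)}}\Big],\tag{4a}
$$

$$
g_{\rm C}=\frac{M+1}{M}\Big[1-\int_0^1 w(-u)\,du\Big],\tag{4b}
$$

$$
g_{\rm DIII}=\frac{M-1}{M}\Big[1+J_+-\eta\int_0^\infty\frac{(1+2\tau)\,d\tau}{\sqrt{\tau(1+\tau)}\;w(\tau)}\Big],\tag{4c}
$$

$$
g_{\rm CI}=\frac{M+1}{M}\big[1-J_-\big],\tag{4d}
$$

where

$$
J_\pm=\frac2\pi\int_0^\infty\! d\tau\int_0^1\! du\left(\frac{\tau(1+\tau)}{u(1-u)}\right)^{\pm1/2}\frac{w(-u)}{(\tau+u)\,w(\tau)} .\tag{5}
$$

The Majorana index appears only in $\eta$. A single ideal channel therefore hides it at every energy, as Marciani *et al.* (2016) observed at $E=0$. Since $\eta\propto z^M$, the mean return amplitude $\overline{\operatorname{tr}(F\mathcal D)^k}$ is also independent of $\nu$ at all times $kT_0<T_H$.

### B. Chiral symmetry

Here $g$ follows from a generating function of two energies. We write $\gamma_j=(1-zr_j)/(1+zr_j)$, and a tilde indicates that $z$ is replaced by $\tilde z$. Define

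$$
f(x)=x^\nu\prod_{j\in A}(1+\gamma_jx)\prod_{j\in B}(1+\gamma_j/x),
$$

$$
k_j(x,y)=\begin{cases}\dfrac{\tilde\gamma_jy}{(1+\tilde\gamma_jy)(1+\gamma_jx)},&j\in A,\\[3mm]
\dfrac{\gamma_j/x}{(1+\tilde\gamma_j/y)(1+\gamma_j/x)},&j\in B,\end{cases}\tag{6}
$$

and $K=\sum_jk_j$. Let $\langle\cdots\rangle$ be the uniform average of each variable $y$ over the unit circle. For classes BDI, AIII and CII ($\beta=1,2,4$) we introduce

$$
Z_1=\frac18\iint_0^\infty\frac{|x_1-x_2|\,dx_1dx_2}{(x_1x_2)^{3/2}}
\left\langle\frac{\tilde f(y)\big[K(x_1,y)K(x_2,y)-\sum_jk_j(x_1,y)k_j(x_2,y)\big]}{\sqrt{f(x_1)f(x_2)}}\right\rangle,\tag{7a}
$$

$$
Z_2=\int_0^\infty\frac{dx}{x}\left\langle\frac{\tilde f(y)K(x,y)}{f(x)}\right\rangle,\tag{7b}
$$

$$
Z_4=\pi\int_0^\infty\frac{dx}{x}\left\langle|y_1-y_2|\frac{\tilde f(y_1)\tilde f(y_2)}{f(x)^2}\Big[K(x,y_1)K(x,y_2)+\tfrac12\sum_jk_j(x,y_1)k_j(x,y_2)\Big]\right\rangle.\tag{7c}
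$$

The apparent poles in $y$ cancel against $\tilde f$, and square roots are taken factor by factor on the principal branch. The exact result is

$$
g=\frac1M\sum_j\gamma_j-\frac{2z}{dM}\frac{\partial Z_\beta}{\partial\tilde z}\Big|_{\tilde z=z}.\tag{8}
$$

### C. Continuum limit

We now set $z=e^{-s/L}$, so that $s=-2\pi iE/\Delta$, and send $M\to\infty$ at fixed $\nu$ and fixed contacts. Then $g$ converges locally uniformly for $\operatorname{Re}s>0$, and $\overline\rho$ converges as a measure on bounded energy ranges.

In Eqs. (4) the prefactors tend to one, while

$$
w(\tau)\to\prod_{n=1}^N(1+\Gamma_n\tau)\times\begin{cases}e^{2s\tau}&\text{(D, DIII)},\\ e^{s\tau}&\text{(C, CI)},\end{cases}
\qquad\eta\to(-1)^\nu e^{-s}\prod_{n=1}^Nr_n .\tag{9}
$$

In class D, for example, the line shape is

$$
\overline\rho\,\Delta=1+\int_0^\infty d\tau\,\frac{\cos(2\pi E\tau/\Delta)-(-1)^\nu\big(\prod_nr_n\big)\cos[2\pi E(1+\tau)/\Delta]}{\prod_n\sqrt{1+\Gamma_n\tau}} .\tag{10}
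$$

In the chiral classes $\tilde\gamma_n=\gamma_n=(1-r_n)/(1+r_n)$, and all sums and products in Eqs. (6) and (7) are restricted to the $N$ channels. The closed sites leave only the additional terms in

$$
f(x)=x^\nu e^{s(x+1/x)/4}\prod_{n\in A}(1+\gamma_nx)\prod_{n\in B}(1+\gamma_n/x),\qquad
K=\frac{\tilde sy}4+\frac s{4x}+\sum_nk_n,\tag{11}
$$

and $g=(2/d)\,\partial Z_\beta/\partial\tilde s$ at $\tilde s=s$.

### D. Special cases

*Closed systems.* For $N=0$, Eq. (10) gives the known smooth part $1+(-1)^\nu\sin(2\pi E/\Delta)/(2\pi E/\Delta)$. In class AIII, Eq. (11) gives $g=x(I_\nu K_\nu+I_{\nu+1}K_{\nu-1})+\nu/x$, with Bessel functions of argument $x=s/2$. This is the familiar microscopic resolvent.

*Superconducting classes at $E=0$.* For ideal leads, the brackets in Eqs. (4) reduce to their values at $M=N$, $z=0$, where $g=1$. Hence $\overline\rho\Delta=N/(N-2)$, $N/(N+1)$, $N/(N-1)$ and $N/(N+1)$ in classes D, C, DIII and CI, as found by Marciani *et al.* (2014). For $N\ge3$ identical barriers with $r_n>0$, Eq. (10) gives

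$$
\overline\rho\Delta=1+\frac{2[1-(-1)^\nu(1-\Gamma)^{N/2}]}{(N-2)\Gamma},
$$

in agreement with Marciani *et al.* (2016).

*Class AIII at $E=0$.* Let $q=N_B-\nu$ obey $0<q<N$. Set $c_n=\gamma_n$ on A and $c_n=1/\gamma_n$ on B, and write $h(x)=\prod_n(1+c_nx)=\sum_ke_kx^k$. Then, for arbitrary barriers,

$$
\overline{\rho(0)}\,\Delta=\frac12\int_0^\infty\frac{dx}{h(x)}\Big(\sum_{k<q}e_kx^k+\sum_{k>q}e_kx^{k-2}\Big).\tag{12}
$$

For ideal leads this is $\frac12[q/(N-q)+(N-q)/q]$, the result of Schomerus *et al.* (2015). For $\nu=0$ and one channel of coupling $\gamma$ on each sublattice, it is $2\gamma\ln(1/\gamma)/(1-\gamma^2)$.

### E. Pinned poles

When a system with zero modes is opened, some poles stay on the imaginary axis (Pikulin and Nazarov, 2013; Mi *et al.*, 2014). They correspond to eigenvalues $1/z\in(0,1)$ of $F\mathcal D$. We write $z=e^{a/M}$, so that the decay rate is $2a/T_H$.

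In the chiral classes such a pole carries the sign of $\psi^\dagger X\mathcal D\psi$, where $\psi$ is its right eigenvector. This Krein signature measures on which sublattice the state mainly resides. If all $r_n>0$, the signs add up to $-\nu$ at any finite $M$, counting also the zero modes that remain bound. The mean signed density $\sigma(a)$ thus describes how the topological charge is spread over the decay rates. It is given by

$$
\sigma(a)=-\frac1{2\pi}\operatorname{Im}g\big|_{s=-a},\tag{13}
$$

where all $x$ integrations in Eqs. (7) now run along the ray $\arg x=-3\pi/4$. The scale-invariant integration measures are unchanged. Equation (13) holds at finite $M$, away from the points $z|r_j|=1$, and in the continuum limit.

For one channel on sublattice A in class AIII, the limit is

$$
\sigma(a)=\tfrac14\gamma^\nu e^{-a(\gamma+1/\gamma)/4}\big[I_{\nu+1}(a/2)-\gamma I_\nu(a/2)\big].\tag{14}
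$$

For $\gamma<1$ this integrates to one if $\nu<0$, when a zero mode leaks out, and to zero otherwise. For $\nu=-1$ and $\gamma\ll1$ it becomes the exponential law $e^{-a/4\gamma}/4\gamma$ of perturbation theory.

## IV. Conclusions

With the trivial Wigner–Dyson result, Eqs. (4) and (8) give the mean density of states of an open ergodic system in all ten symmetry classes. They interpolate between the spectral anomalies of closed systems and the Fermi-level delay times of ideal leads.

We have worked in the circular model and its continuum limit. Its low-energy equivalence to Gaussian Hamiltonians is standard (Brouwer, 1995; Marciani *et al.*, 2014) and is not derived here. The fluctuations of the delay time at finite energy are also not addressed. For the pinned poles, $|\sigma|$ only bounds the unsigned density from below.

## Appendix: Derivations

We take $0<z<1$ and generic $r_j$ unless stated otherwise. The general case follows by continuity and analytic continuation.

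### 1. Classes D and C

We expand $g=1+(2/L)\sum_{k\ge1}z^k\,\overline{\operatorname{tr}(F\mathcal D)^k}$ and write each trace in hook Schur functions, $\sum_l(-1)^ls_{(k-l,1^l)}(F\mathcal D)$. The Haar average of a representation matrix is the projector onto the invariant vectors. The irreducible polynomial representation $\lambda$ has an $\mathrm O(M)$ invariant exactly when all rows of $\lambda$ are even. It has an $\mathrm{Sp}(2M)$ invariant exactly when all columns are even. In both cases the invariant is unique up to scale (Macdonald, 1995, Ch. VII; see Forrester and Rains, 2009, for similar averages).

For $\mathrm O(M)$ the only surviving hooks are $(2j)$. The projector maps a homogeneous polynomial to its spherical mean times $(v^Tv)^j$. Hence $\overline{s_{(2j)}}=m_j$, the mean of $(v^T\mathcal D^2v)^j$ over unit vectors $v$.

Fixing the component inserts the weight $1+(-1)^{\nu+M}\det F$. The second term selects partitions with $M$ odd rows, thus the hooks $(2j+1,1^{M-1})$. For these, $\overline{\det F\,s_\lambda}=m_j\det\mathcal D$. Summation gives

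$$
Mg=M-2+2(1-\eta)\sum_{j\ge0}m_jz^{2j}.
$$

The sum is the spherical mean of $1/v^T(1-z^2\mathcal D^2)v$. We pass to a standard Gaussian vector, for which $\overline{|v|^{-2}}=1/(M-2)$, and use $1/b=\frac12\int_0^\infty e^{-\tau b/2}d\tau$. The sum becomes $\frac12(M-2)\int_0^\infty w^{-1/2}d\tau$, which proves Eq. (4a).

For $\mathrm{Sp}(2M)$ the only surviving hooks are $(1^{2j})$. The invariant is the equal-weight sum of all wedge products of $j$ complete sites. Thus $\overline{\operatorname{tr}(F\mathcal D)^{2j}}=-e_j(r^2)/\binom Mj$, where $e_j$ is the elementary symmetric function. Equation (4b) then follows from the beta integral

$$
(M+1)\int_0^1w(-u)\,du=\sum_{j=0}^Mz^{2j}e_j(r^2)\Big/\binom Mj .
$$

### 2. A compression identity

In the other five classes we write $R=UXU^\dagger=2VV^\dagger-1$, where the columns of $V$ are an orthonormal basis of the $+1$ eigenspace of $R$. With $Y=\mathcal DX$, the matrix $F\mathcal D$ is similar to $RY$. Since $1-zRY=1+zY-2zVV^\dagger Y$, we find

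$$
\det(1-zF\mathcal D)=\det(1+zY)\det(V^\dagger CV),\qquad C=\frac{1-zY}{1+zY}.\tag{A1}
$$

Logarithmic averages of such compressions also arise for Lyapunov exponents, where Forrester (2013) evaluated the complex Gaussian case.

### 3. Classes DIII and CI

Set $e^{t_j}=(1+zr_j)/(1-zr_j)$, $\xi_j=\cosh t_j$ and $\Xi=\sum_j\xi_j$. Then $z\partial_z=\mathcal V\equiv\sum_j\sinh t_j\,\partial_{t_j}$. Since $\det(1+zY)=\prod_j(1-z^2r_j^2)$, Eqs. (2) and (A1) give

$$
Mg=\Xi-\mathcal V\Lambda,\qquad\Lambda=\overline{\ln\det V^\dagger CV}.\tag{A2}
$$

*Characters.* The matrix $C=\exp(-\sigma_y\otimes\operatorname{diag}t_j)$ lies in the complexified maximal torus of $\mathrm{SO}(2M)$ or $\mathrm{Sp}(2M)$. At $U=1$, the wedge product of the columns of $V$ is a highest-weight vector of weight $(1,\dots,1)$. Its $m$th tensor power generates the irreducible representation $(m,\dots,m)$. By Schur's lemma,

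$$
D(m)\,\overline{(\det V^\dagger CV)^m}=\chi_m(C),\qquad m=0,1,2,\dots,\tag{A3}
$$

where the dimension $D(m)$ is a polynomial with $D(0)=1$.

Let $\Phi_a[\varphi]$ be the $M\times M$ determinant with entries $\varphi(lt_j)$, with rows $l=a,\dots,a+M-1$. Weyl's formula (Fulton and Harris, 1991, Sec. 24.2) reads

$$
\chi_m^{\rm DIII}=\frac{\Phi_m[\cosh]\pm\Phi_m[\sinh]}{\Phi_0[\cosh]},\qquad
\chi_m^{\rm CI}=\frac{\Phi_{m+1}[\sinh]}{\Phi_1[\sinh]} .
$$

The two components of $\mathrm O(2M)$ differ by $t_M\to-t_M$, and hence realise the two signs.

Both sides of Eq. (A3) are entire functions of $m$ of exponential type, and are polynomially bounded on the imaginary axis. By Carlson's theorem they agree for all $m$. Therefore $\Lambda=\partial_m\chi_m|_{m=0}-D'(0)$.

*Row shifts.* For $\varphi=\cosh$ or $\sinh$, and $\varphi_l=\varphi(lt)$,

$$
\sinh t\,\partial_t\varphi_l=\tfrac l2(\varphi_{l+1}-\varphi_{l-1}),\qquad
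\cosh t\,\varphi_l=\tfrac12(\varphi_{l+1}+\varphi_{l-1}).
$$

In a determinant, every shift duplicates a row, except raising the last index or lowering the first. Denote the latter operation by $\downarrow$. Eliminating the raised term gives

$$
\mathcal V\Phi_a=(a+M-1)\,\Xi\,\Phi_a-\big(a+\tfrac{M-1}2\big)\Phi_a^\downarrow .
$$

All the determinants $\Phi^\downarrow$ vanish at $m=0$, including those of the Weyl denominators. Thus $\mathcal V\chi_m=m\Xi\chi_m-(a+\frac{M-1}2)\chi_m^\downarrow$, where $a=m$ in DIII, $a=m+1$ in CI, and $\downarrow$ acts on the numerator. Differentiating at $m=0$, the term $\Xi$ cancels in Eq. (A2), and

$$
Mg=\tfrac12(M\mp1)\,\partial_m\chi_m^\downarrow\big|_{m=0},\tag{A4}
$$

with the upper sign for DIII.

*Interpolation.* We regard functions of $t$ as functions of $\xi=\cosh t$, and interpolate them at the nodes $\xi_j$ by polynomials of degree $M-1$.

In class CI the derivative in Eq. (A4) replaces the first row by $t_j$. By Cramer's rule, the result is the zeroth coefficient of the interpolant of $t/\sinh t$ in Chebyshev polynomials of the second kind. This is its mean over $\mu\in[-1,1]$ with weight $(2/\pi)\sqrt{1-\mu^2}$.

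In class DIII we combine the first two rows, using

$$
\cosh(m-1)t-\cosh(m+1)t=-2\sinh mt\,\sinh t,\qquad \sinh(m-1)t+\sinh(m+1)t=2\sinh mt\,\cosh t .
$$

The derivative then equals $-2a_0\pm2b_0$. Here $a_0$ is the mean of the interpolant of $t\sinh t$ with weight $1/(\pi\sqrt{1-\mu^2})$. The quantity $b_0$ is $(-1)^{M-1}\prod_j\sinh t_j$ times the leading coefficient of the interpolant of $t\coth t$.

All three functions follow from

$$
\frac t{\sinh t}=\int_1^\infty\frac{d\lambda}{\sqrt{\lambda^2-1}\,(\lambda+\xi)}
$$

by multiplication with $1$, $\xi^2-1$ or $\xi$. For $1/(\lambda+\xi)$, the interpolation error at $\xi=\mu$ and the leading coefficient are

$$
\frac1{\lambda+\mu}\prod_j\frac{\xi_j-\mu}{\xi_j+\lambda}\qquad\text{and}\qquad\frac{(-1)^{M-1}}{\prod_j(\lambda+\xi_j)} .
$$

The factors $\xi^2-1$ and $\xi$ multiply these expressions by $\lambda^2-1$ and $-\lambda$, because the remaining linear or constant terms are interpolated exactly. For $\mu=\cos\theta$, the functions $t/\sinh t$ and $t\sinh t$ become $\theta/\sin\theta$ and $-\theta\sin\theta$, with weighted means $2$ and $-1$.

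We subtract the errors from these means and substitute $\lambda=1+2\tau$, $\mu=2u-1$. Since $\xi_j+1=2/(1-z^2r_j^2)$, the product over $j$ becomes $w(-u)/w(\tau)$. This gives Eqs. (4c) and (4d), with $(-1)^\nu$ replaced by the sign $\pm$.

To identify this sign, take $\mathcal D=1$ and $z\to1$. By Eq. (2), $M(1-z)g$ tends to twice the mean number of zero-mode Kramers pairs. By Eq. (4c) it tends to $1\mp1$. The sign is therefore $(-1)^\nu$.

### 4. Chiral classes

Now $C=\operatorname{diag}(c_j)$, with $c_j=\gamma_j$ on A and $c_j=1/\gamma_j$ on B. Set $p=M_1$ and $h(x)=\prod_j(1+c_jx)$, and consider

$$
\mathcal R=\overline{\det V^\dagger\tilde CV/\det V^\dagger CV}.
$$

The ratio depends only on the span of $V$. We may therefore take $V$ to be an $M\times p$ real, complex or quaternion Gaussian matrix with $\overline{|V_{ij}|^2}=1$. We show that $\mathcal R$ is given by Eqs. (7) with $f$ replaced by $x^{-p}h(x)$. In this notation $k_j=y\tilde c_ju_j(x)/(1+y\tilde c_j)$, where $u_j(x)=1/(1+c_jx)$.

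We write the inverse determinant as a Gaussian integral and rotate the integration vectors onto the first columns of $V$. This is the bosonic step of the supersymmetric treatment of correlated Wishart matrices (Recher *et al.*, 2012). The integrands are positive, so the order of integration is immaterial.

*Case $\beta=2$.* One complex vector of squared length $x$ has measure $x^{p-1}dx/(p-1)!$. It changes the variances in the first column to $u_j(x)$ and produces the weight $1/h(x)$. By the Cauchy–Binet formula and independence of the entries, the numerator averages to

$$
(p-1)!\sum_{|J|=p}\tilde c_J\sum_{i\in J}u_i(x)=(p-1)!\,\langle y^{-p}\tilde h(y)K(x,y)\rangle,
$$

where $\tilde c_J=\prod_{j\in J}\tilde c_j$. This gives Eq. (7b).

*Case $\beta=1$.* Two real vectors are needed. Their Gram matrix has eigenvalues $x_1,x_2$, with the Wishart measure

$$
\frac{|x_1-x_2|(x_1x_2)^{(p-3)/2}}{8(p-2)!}\,dx_1dx_2 .
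$$

The first two columns acquire variances $u_j(x_1)$ and $u_j(x_2)$, with weight $[h(x_1)h(x_2)]^{-1/2}$. The numerator averages to $(p-2)!\sum_{|J|=p}\tilde c_J\sum_{i\ne j\in J}u_i(x_1)u_j(x_2)$. This gives Eq. (7a).

*Case $\beta=4$.* Here $\det=\operatorname{Det}^2$, where $\operatorname{Det}$ is the quaternion (Moore) determinant. One quaternion vector has measure $4^px^{2p-1}dx/(2p-1)!$ and produces the weight $h(x)^{-2}$. The first column $v$ then has $\overline{|v_j|^2}=u_j$ and $\overline{|v_j|^4}=\frac32u_j^2$.

For the remaining $l=p-1$ columns $V'$, we use that any hermitian quaternion matrix $G$ with eigenvalues $\kappa_i$ obeys

$$
\overline{\det V'^\dagger GV'}=\frac\pi4\frac{(2l+1)!}{4^l}\Big\langle\frac{|y_1-y_2|}{(y_1y_2)^l}\prod_i(1+y_1\kappa_i)(1+y_2\kappa_i)\Big\rangle.\tag{A5}
$$

This is an instance of Jack duality (cf. Matsumoto, 2007), which we verify directly. Diagonalise $G$ and expand both factors $\operatorname{Det}$ by Cauchy–Binet. A monomial with $l-m$ squared and $2m$ simple factors $\kappa_i$ arises from $\binom{2m}m$ pairs of minors. Orthogonalising the common rows first shows that each pair has mean $m!^2\prod_{k=m+1}^lk(k+\frac12)$. The coefficient is thus $(2l+1)!\,4^{m-l}/(2m+1)$. The right-hand side has the same coefficient, since

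$$
\big\langle|y_1-y_2|\,(y_1+y_2)^{2m}/(y_1y_2)^m\big\rangle=\frac4\pi\,\frac{4^m}{2m+1}.
$$

A Schur complement gives $\operatorname{Det}V^\dagger\tilde CV=(v^\dagger\tilde Cv)\operatorname{Det}V'^\dagger GV'$ with $G=\tilde C-\tilde Cvv^\dagger\tilde C/v^\dagger\tilde Cv$. For this matrix,

$$
(v^\dagger\tilde Cv)\prod_i(1+y\kappa_i)=\tilde h(y)\sum_j\frac{\tilde c_j|v_j|^2}{1+y\tilde c_j}.
$$

We insert this into Eq. (A5) and average over $v$. The numerical factors combine to $\pi$, and we obtain Eq. (7c).

Finally, $x^{-p}h(x)=f(x)/\prod_B\gamma_j$ and $\det(1+zY)=\prod_j(1+zr_j)^d\prod_B\gamma_j^d$. Equation (A1) therefore gives

$$
\overline{\left(\frac{\det(1-\tilde zF\mathcal D)}{\det(1-zF\mathcal D)}\right)}=Z_\beta\prod_j\Big(\frac{1+\tilde zr_j}{1+zr_j}\Big)^d .
$$

Differentiation at $\tilde z=z$ proves Eq. (8).

### 5. Continuum limit

First let $s>0$. On the closed sites $1-z^2\sim2s/L$ and $\gamma_j=\tanh(s/2M)$, which gives the pointwise limits (9) and (11). The closed sites contribute only $O(1/M)$ to the sums $\sum_jk_jk_j$.

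For any fixed $k$ and all large $M$, there is a constant $c>0$ such that

$$
w(\tau)\ge(1+c\tau)^k,\qquad 0\le w(-u)\le1,\qquad f(x)\ge x^\nu(1+cx)^k(1+c/x)^k .
$$

The numerators in Eqs. (7) are bounded by a constant times a product of factors $1+1/x$, locally uniformly in complex $\tilde s$. Dominated convergence therefore applies, and by Cauchy's formula it also applies to $\partial_{\tilde s}Z_\beta$.

Functions with positive real part form a normal family. The convergence thus extends to $\operatorname{Re}s>0$, and the boundary measures converge as well.

To obtain Eq. (12), note that the terms proportional to $s$ vanish as $s\to0^+$ when $0<q<N$. With $K_0=\sum_nk_n$, what remains is

$$
g=\frac12\int_0^\infty\frac{x^{q-1}dx}{h(x)}\big\langle y^{-q}h(y)[(y+1/y)K_0+y]\big\rangle .
$$

The function $P_k(x)=\sum_{l\ge k}e_lx^l/h(x)$ is the probability of at least $k$ successes in independent trials with probabilities $c_nx/(1+c_nx)$. Differentiating these probabilities gives $xP_k'=x^k\langle y^{-k}h(y)K_0\rangle/h(x)$. We use this for $k=q\pm1$ and integrate by parts, which yields Eq. (12).

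### 6. Pinned poles

Pinned poles are zeros of the hermitian pencil $R-zY$, whose eigenvalues cross zero with slope $-\psi^\dagger X\mathcal D\psi$. The signed number of poles in an interval is therefore the increase of $n_-(z)$, the number of negative eigenvalues (Kramers pairs counted once). If all $r_n>0$, then $n_-$ changes from $M_2$ at $z<1$ to $M_1$ at large $z$, so the total is $-\nu$.

We have $\pi d\,n_-=\lim_{\delta\to0^+}\operatorname{Im}\ln\det(R-zY+i\delta)$, with bounded convergence. Replacing $zY$ by $zY-i\delta$ in Eq. (A1) moves all $c_j$ into the upper half plane. The integrals for $\mathcal R$ hold for $\operatorname{Re}c_j>0$ by analyticity, and $\mathcal R$ is invariant under a common rescaling of $C$ and $\tilde C$. They therefore hold for $\operatorname{Im}c_j>0$, with $x$ on the negative imaginary axis. The ray can then be turned anywhere in the lower half plane, where $h$ has no zeros.

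On the ray $\arg x=-3\pi/4$ the limit $\delta\to0^+$ is locally uniform in $z$, away from $z|r_j|=1$. Equation (8) then gives $\operatorname{Im}g=-2\pi\,\partial_a\overline{n_-}$, which is Eq. (13).

On this ray the closed sites, now with $\gamma_j<0$, obey $|1+\gamma_jx^{\pm1}|\ge1+|\gamma_jx^{\pm1}|/\sqrt2$. Each channel factor has modulus at least $1/\sqrt2$. The dominated convergence of the previous subsection thus carries over.

For Eq. (14) we use $\langle y^ne^{\tilde s(y+1/y)/4}\rangle=I_n(\tilde s/2)$ and remove the double pole by an integration by parts. This gives

$$
Z_2=\int\frac{dx}x\,\frac{x^{-\nu}e^{-s(x+1/x)/4}}{1+\gamma x}\,B(x),
$$

$$
B(x)=\frac{\tilde s}4(I_{\nu+1}+\gamma I_{\nu+2})+\frac s{4x}(I_\nu+\gamma I_{\nu+1})-\Big(\frac{\nu+1}x+\frac s4-\frac s{4x^2}\Big)I_{\nu+1}.
$$

The Bessel recurrence gives $B(-1/\gamma)=\frac14(\tilde s-s)(I_{\nu+1}+\gamma I_\nu)$. When the ray is turned onto the negative axis from below, only the half residue at $x=-1/\gamma$ is imaginary. Differentiating it with respect to $\tilde s$ yields Eq. (14).
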